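\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\C{\mathbb{C}}
\def\Sp{\mathbb{S}^2}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\F{\mathcal{F}}
\def\db{\bar\partial}
\def\e{\epsilon}
\def\a{\alpha}
\def\one{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Optimal H\"older parametrizations of quasisymmetric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a metric space quasisymmetric to $\Sp$, with upper box-counting dimension $D$. We show that $X$ has an $\a$-H\"older quasisymmetric parametrization for every $\a<2/D$. The bound $2/D$ is optimal for every $X$. In particular, the Bonk--Kleiner parametrization of an Ahlfors $2$-regular, linearly locally connected sphere can be chosen H\"older with any exponent less than $1$, and even in $W^{1,q}$ for any given $q<\infty$. Both results follow from a converse to the higher integrability of quasiconformal Jacobians: if $1<p<q<\infty$, every $L^p$ density on $\Sp$ is carried into $L^q$ by a quasiconformal map whose distortion depends only on $p$ and $q$.
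\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The uniformization problem asks which metric spaces can be parametrized by a round sphere, and how good the parametrization can be. For quasisymmetric maps, Tukia and V\"ais\"al\"a \cite{TV} settled the existence question for circles. Bonk and Kleiner \cite{BK} characterized the quasisymmetric images of $\Sp$, which we call \emph{quasisymmetric spheres}, and proved that they include all Ahlfors $2$-regular, linearly locally connected (LLC) $2$-spheres. Among the double domes over Jordan domains studied by Vellis \cite{V}, these two conditions are also necessary. In general they are not, and many quasisymmetric spheres are fractal \cite{DT,M1,M2}.

This paper concerns the second half of the problem. Every quasisymmetric parametrization is H\"older continuous, but its exponent may be poor. For example, at a cone point of angle $2\pi\beta<2\pi$, the conformal parametrization of a polyhedron is no better than $\beta$-H\"older. We show that for every quasisymmetric sphere the best exponent is determined by the upper box-counting dimension $\overline{\dim}_B$ alone.

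\begin{thm}\label{thm:holder}
Let $X$ be a quasisymmetric sphere and $D=\overline{\dim}_B X$. For every $0<\a<2/D$ there is an $\a$-H\"older quasisymmetric homeomorphism $\Sp\to X$. If $\a>2/D$, there is no $\a$-H\"older map of $\Sp$ onto $X$.
\end{thm}

The second assertion is elementary and is included to show that the first is sharp.

What does this say in the setting of Bonk and Kleiner? There $D=2$, and one might hope for a bi-Lipschitz parametrization. Such parametrizations exist under curvature assumptions \cite{To,BL}. However, Laakso \cite{La} constructed a $2$-regular LLC surface that admits none, and Bishop \cite{Bi2} found such a surface in $\mathbb{R}^3$. The canonical parametrizations of Lytchak and Wenger \cite{LW} have a H\"older exponent that depends on the surface, as the cones above show it must. Lytchak, Wenger and Young \cite{LWY} obtained H\"older fillings with any exponent less than $1$ under a quadratic isoperimetric inequality, but those maps need not be injective. Our second theorem shows that a quasisymmetric homeomorphism can be almost Lipschitz, with no assumption beyond those of \cite{BK}.

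\begin{thm}\label{thm:regular}
Let $X$ be an Ahlfors $2$-regular LLC metric space homeomorphic to $\Sp$, and let $2<q<\infty$. There are a quasisymmetric homeomorphism $\phi\colon\Sp\to X$ and a function $G\in L^q(\Sp)$ such that
\[ d(\phi(x),\phi(y))\le G(x)|x-y|\qquad\text{for all }x\ne y\text{ in }\Sp. \]
Moreover, $\phi$ is $(1-2/q)$-H\"older.
\end{thm}

Two quasisymmetric parametrizations of $X$ differ by a quasiconformal map of $\Sp$. So both theorems are statements about how evenly such a map can spread a given mass. If $f$ is quasiconformal with Jacobian $J_f$, the image of a density $w\ge0$ under $f$ is
\[ f_*w=(w/J_f)\circ f^{-1}. \]
The quasiconformal Jacobian problem of David and Semmes \cite{DS} asks when $f_*w$ can be made comparable to a constant. This is possible for certain exponentials of logarithmic potentials \cite{BHS}, but can fail even for $A_1$ weights \cite{Bi2}. The higher integrability of Jacobians \cite{Ge,As} shows that if $f_*w\in L^q$ for some $q>1$, then $w\in L^p$ for some $p>1$. We prove that this is the only restriction.

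\begin{thm}\label{thm:main}
For all $1<p<q<\infty$ there are constants $K$ and $C$ with the following property. For every nonnegative $w\in L^p(\Sp)$ there is a $K$-quasiconformal map $f\colon\Sp\to\Sp$ with
\[ \|f_*w\|_{L^q(\Sp)}\le C\|w\|_{L^p(\Sp)}. \]
\end{thm}

No doubling or geometric condition is imposed on $w$. The closest results that we know are two. Bishop \cite{Bi1} showed that a compact set of positive dimension has quasiconformal images of almost full dimension; Corollary \ref{cor:frostman} strengthens this in the plane. Fischer and Kneuss \cite{FK} constructed planar bi-Sobolev maps whose Jacobian dominates a given $L^p$ function, but their maps need not be quasiconformal.

The main step in the proof is to expand an arbitrary planar set $E$ by a map that is conformal on $E$. Let $S$ be the Beurling transform. If $S\one_E$ is not small outside $E$, a first variation suffices. If it is small, we prove that $E$ is made of nearly straight strips. Strips cannot be expanded to first order, but bending them expands them to second order. The description by strips is a quantitative planar relative of the theorems of Alberti \cite{Al} and of De Philippis and Rindler \cite{DPR}. Its proof uses space-time Brownian motion, which was applied to $S$ in \cite{BM}. The gain of length by bending is the idea behind Nash's corrugations \cite{Na}.

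We do not decide whether the endpoint $\a=2/D$ can be reached in Theorem \ref{thm:holder}, or $q=\infty$ in Theorem \ref{thm:regular}. We also do not optimize the regularity of $\phi^{-1}$.

\medskip

Section \ref{sec:prelim} collects the tools. The expansion property of planar sets is proved in Section \ref{sec:expand} and the three theorems in Section \ref{sec:proofs}. Section \ref{sec:examples} contains applications to measures, Sobolev maps and a snowflake surface.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}
A homeomorphism $\phi$ between metric spaces is \emph{$\eta$-quasisymmetric}, where $\eta$ is a homeomorphism of $[0,\infty)$, if $d(x,y)\le t\,d(x,z)$ implies $d(\phi(x),\phi(y))\le\eta(t)\,d(\phi(x),\phi(z))$. Quasiconformal maps of $\Sp$ are quasisymmetric, and quasisymmetric maps defined on $\Sp$ are H\"older continuous \cite[Chapter 11]{He}. We write $D(x,r)$ for open discs in $\C$ or in $\Sp$, and $B(x,r)$ for open balls in $X$. If $\phi\colon\Sp\to X$ is an $\eta$-quasisymmetric homeomorphism, the definition gives
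\begin{equation}\label{eq:ball}
B\big(\phi(x),\,d(\phi(x),\phi(y))/\eta(1)\big)\subset\phi\big(D(x,|x-y|)\big).
\end{equation}

The space $X$ is \emph{Ahlfors $2$-regular} if $\mathcal{H}^2(B(x,r))$ is comparable to $r^2$ for $0<r\le\diam X$. It is \emph{LLC} if, for some $\lambda\ge1$, any two points of a ball $B(x,r)$ lie on a continuum in $B(x,\lambda r)$, and any two points outside $B(x,r)$ lie on a continuum outside $B(x,r/\lambda)$. The number $\overline{\dim}_B X$ is the infimum of those $s$ for which $r$-separated subsets of $X$ have $O(r^{-s})$ points as $r\to0$. Spherical area is denoted by $\sigma$, and planar area by $|\cdot|$.

\begin{thm}[{\cite[Theorem 1.1]{BK}, \cite[Theorem 7.11]{HK}}]\label{thm:BK}
Let $X$ be an Ahlfors $2$-regular LLC space homeomorphic to $\Sp$. There is a quasisymmetric homeomorphism $\phi_0\colon\Sp\to X$. The measure $A\mapsto\mathcal{H}^2(\phi_0(A))$ has a density with respect to $\sigma$, and this density lies in $L^p(\Sp)$ for some $p>1$.
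\end{thm}

Quasiconformal maps preserve null sets and obey the change of variables formula. Hence $(g\circ f)_*w=g_*(f_*w)$ and
\[ \int (f_*w)^r=\int w^rJ_f^{1-r}. \]
On $\Sp$, Jacobians and integrals refer to $\sigma$; on $\C$ they refer to planar area.

From here through Section \ref{sec:sphere} the exponents $1<p<q<\infty$ are fixed. Unless stated otherwise, the constants implied by $\lesssim$ and $\simeq$ depend only on $p$ and $q$.

\subsection{Principal solutions}
We refer to \cite[Chapters 4 and 5]{AIM} for the following facts. The Cauchy transform $\mathcal{C}$ and the Beurling transform $S$ satisfy $\db\mathcal{C}h=h$ and $\partial\mathcal{C}h=Sh$. The operator $S$ is an isometry of $L^2(\C)$, is bounded on $L^m(\C)$ for $1<m<\infty$, and satisfies $\int h_1Sh_2=\int h_2Sh_1$. If $\mu$ has bounded support and $\|\mu\|_\infty<1$, there is a unique quasiconformal map $g\colon\C\to\C$ with $\db g=\mu\,\partial g$ and $g(z)=z+O(1/z)$ at infinity. This \emph{principal solution} satisfies
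\[ g=z+\mathcal{C}(\db g),\qquad\partial g=1+S(\db g). \]
Inverses and compositions of principal solutions are principal solutions.

Fix $t_0\in(0,1/4]$ with $t_0\|S\|_{L^m\to L^m}\le1/2$ for $2\le m\le8q$. Given a bounded measurable set $B$, call a principal solution \emph{$B$-admissible} if its coefficient satisfies $|\mu|\le t_0\one_B$. If $g$ is $B$-admissible, then $g$ is $2$-quasiconformal and $g^{-1}$ is $g(B)$-admissible.

\begin{lem}\label{lem:principal}
Let $g$ be $B$-admissible, with coefficient $\mu$.
\begin{enumerate}
\item $\|\db g\|_m+\|\partial g-1\|_m\lesssim\|\mu\|_\infty|B|^{1/m}$ for $2\le m\le8q$.
\item $|g(z)-z|\lesssim|B|^{1/2}$ for all $z$, and $|\{J_g<1/2\}|\lesssim|B|$.
\item $\int_NJ_g^{\beta}\lesssim|N|+|B|$ for every measurable $N$ and $|\beta|\le2q$. In particular, $|g(N)|\lesssim|N|+|B|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $\db g=\mu+\mu S(\db g)$ and the choice of $t_0$. The first claim of (2) follows from (1) with $m=3$, by H\"older's inequality in the Cauchy integral. If $J_g<1/2$ then $|\partial g-1|>1/4$, so the second claim follows from (1) with $m=2$.

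Since $J_g\le|\partial g|^2$, part (1) gives the inequality in (3) for $0\le\beta\le4q$. For $-2q\le\beta<0$, apply this to $g^{-1}$:
\[ \int_NJ_g^\beta=\int_{g(N)}J_{g^{-1}}^{1-\beta}\lesssim|g(N)|+|g(B)|\lesssim|N|+|B|.\qedhere \]
\end{proof}

\subsection{Partial balayage}
Let $v\in L^2(\C)$ be nonnegative with bounded support, and let $\lambda>0$. The obstacle problem that defines the partial balayage of $v$ to density $\lambda$ has a solution $V\ge0$ with compact support; see \cite{GS}. This function belongs to $W^{2,2}(\C)$, so it is continuous. With $\Omega=\{V>0\}$, it satisfies almost everywhere
\[ \Delta V=(\lambda-v)\one_\Omega,\qquad v\le\lambda\ \text{ on }\C\setminus\Omega. \]
The next lemma is the usual quadrature inequality. We include a proof because the function $h$ may be unbounded.

\begin{lem}\label{lem:balayage}
We have $\lambda|\Omega|=\int_\Omega v$. If $h\in L^2(\Omega)$ is smooth and subharmonic in $\Omega$, then $\int_\Omega hv\le\lambda\int_\Omega h$.
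\end{lem}

\begin{proof}
The first claim says that $\int\Delta V=0$. For the second, note that a smooth, compactly supported $W\ge0$ satisfies
\[ \int\frac{|\nabla W|^4}{(W+\e)^2}=\int\frac{\operatorname{div}(|\nabla W|^2\nabla W)}{W+\e}\lesssim\Big(\int\frac{|\nabla W|^4}{(W+\e)^2}\Big)^{1/2}\|D^2W\|_2. \]
Applying this to mollifications of $V$ and using Fatou's lemma, we get $|\nabla V|^2/V\in L^2(\Omega)$.

Choose a smooth convex function $\Phi$ with $\Phi=0$ on $[0,\e]$, $\Phi'=1$ on $[2\e,\infty)$ and $\Phi''\le2/\e$. Then $\Phi(V)\in W^{2,2}$ has compact support in $\Omega$, so
\[ 0\le\int\Phi(V)\Delta h=\int h\,\Phi'(V)\Delta V+\int h\,\Phi''(V)|\nabla V|^2. \]
The last integrand is at most $4|h|\,|\nabla V|^2/V$ in modulus and vanishes off $\{\e\le V\le2\e\}$. Letting $\e\to0$ gives $\int_\Omega h\Delta V\ge0$.
\end{proof}

\section{An expansion property of planar sets}\label{sec:expand}

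In the first two subsections, $E\subset\C$ is a bounded measurable set with $|E|=1$, and
\[ \zeta=S\one_E. \]
Thus $\|\zeta\|_2=1$. For a long thin strip in the direction of a unit vector $\xi$, the function $\zeta$ is close to $-\bar\xi^{\,2}$ on the strip and close to $0$ outside it.

\subsection{Directions}
We first show that smallness of $\zeta$ outside $E$ forces this behaviour locally.

\begin{lem}\label{lem:direction}
For all $\e,\eta\in(0,1)$ there is $\theta=\theta(\e,\eta)>0$ with the following property. Suppose that $\|\zeta\|_{L^2(\C\setminus E)}\le\theta$, and let $D_j$ be disjoint discs with $|E\cap D_j|\ge\eta|D_j|$. Then there are complex numbers $\zeta_j$ with $|\zeta_j|=1$ such that
\[ \sum_j\int_{E\cap D_j}|\zeta-\zeta_j|^2\le\e. \]
\end{lem}

\begin{proof}
Let $c_0=e^{-2}/2$, choose an integer $n$ with $2^{-n}\le c_0\eta$, and let $L$ be a large integer. Put $T=2^{n+L}$. Let $u(z,t)$, $y(z,t)$ and $b(z,t)$ be the convolutions of $\one_E$, $\zeta\one_E$ and $\zeta\one_{\C\setminus E}$ with the heat kernel $(2\pi t)^{-1}e^{-|z|^2/2t}$. Since $\db S=\partial$, we have
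\begin{equation}\label{eq:constraint}
\db(y+b)=\partial u.
\end{equation}

Let $(Z_t)_{0\le t\le T}$ be planar Brownian motion whose initial distribution is Lebesgue measure. Denote its $\sigma$-finite law by $\P$ and its filtration by $\F_t$. Each $Z_t$ is distributed according to Lebesgue measure. The processes
\[ U_t=u(Z_t,T-t),\qquad Y_t=y(Z_t,T-t) \]
are continuous martingales, with $U_0\le(2\pi T)^{-1}$ and $U_T=\one_E(Z_T)$. Define a probability measure by $d\Q=U_T\,d\P$. For a stopping time $\tau$ and a nonnegative $\F_\tau$-measurable $H$ we have
\begin{equation}\label{eq:doob}
\E_\Q H=\E_\P[HU_\tau],\qquad R_\tau:=Y_\tau/U_\tau=\E_\Q[\zeta(Z_T)\mid\F_\tau].
\end{equation}

For $\lambda\in[2^{-n-L},2^{-n}]$, let $\tau_\lambda$ be the first time at which $U_t=\lambda$, or $T$ if there is no such time. We have $\tau_\lambda<T$ almost surely for $\Q$. The variables $R_{\tau_\lambda}$ form a $\Q$-martingale as $\lambda$ increases, and $\E_\Q|\zeta(Z_T)|^2\le1$. By orthogonality of increments, some $\lambda=2^{-k}$ with $n<k\le n+L$ satisfies
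\begin{equation}\label{eq:pigeon}
\E_\Q|R_{\tau_{2\lambda}}-R_{\tau_\lambda}|^2\le1/L.
\end{equation}
Write $\tau=\tau_\lambda$ and $R=R_\tau$. We claim that $|R|$ is close to $1$.

On the event $\{\tau<T\}$, let $\rho$ be the first time after $\tau$ at which $U_t\in\{\lambda/2,2\lambda\}$. This time exists because $U_T\in\{0,1\}$, and $\rho\le\tau_{2\lambda}$. Off this event put $\rho=T$. In the integrals below, gradients are spatial and are evaluated at $(Z_t,T-t)$. By It\^o's isometry, on $\{\tau<T\}$,
\begin{equation}\label{eq:qv}
\E_\P\Big[\int_\tau^\rho|\nabla u|^2dt\,\Big|\,\F_\tau\Big]=\E_\P[(U_\rho-\lambda)^2\mid\F_\tau]=\lambda^2/2.
\end{equation}
The process $Y_t-RU_t$ vanishes at time $\tau$, so \eqref{eq:doob} and \eqref{eq:pigeon} give
\begin{align*}
\E_\P\int_\tau^\rho|\nabla y-R\nabla u|^2dt&=\E_\P\big[U_\rho^2|R_\rho-R|^2;\,\tau<T\big]\\
&=\E_\Q\big[U_\rho|R_\rho-R|^2\big]\le2\lambda/L.
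\end{align*}
Also $\E_\P\int_0^T|\nabla b|^2dt\le\theta^2$.

Since $u$ is real, $|\partial u|=|\db u|=|\nabla u|/2$. Hence \eqref{eq:constraint} gives the pointwise inequality
\[ (1-|R|)^2|\nabla u|^2\le4|\partial u-R\,\db u|^2\le4|\nabla y-R\nabla u|^2+4|\nabla b|^2. \]
Integrating from $\tau$ to $\rho$, and using \eqref{eq:qv} and \eqref{eq:doob}, we obtain
\[ \E_\Q(1-|R|)^2\le16/L+8\theta^2/\lambda=:\beta. \]
Let $\widehat R=R/|R|$, with $\widehat R=1$ where $R=0$. By \eqref{eq:doob},
\begin{equation}\label{eq:close}
\E_\Q|\zeta(Z_T)-\widehat R|^2\le2-2\,\E_\Q|R|\le2\sqrt\beta.
\end{equation}

It remains to pass to the discs. Let $r_j$ be the radius of $D_j$, and note that $r_j^2\le1/\eta<T$. The heat kernel at time $r_j^2$ between two points of $D_j$ is at least $c_0/|D_j|$. Thus $u(z,r_j^2)\ge c_0\eta>\lambda$ for $z\in D_j$. It follows that on the event $\{Z_{T-r_j^2}\in D_j\}$, which has measure $|D_j|$, we have $\tau\le T-r_j^2$. On this event $\widehat R$ is therefore determined at time $T-r_j^2$. The Markov property gives
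\[ \E_\Q\big[|\zeta(Z_T)-\widehat R|^2;\,Z_T\in D_j\big]\ge c_0\min_{|c|=1}\int_{E\cap D_j}|\zeta-c|^2. \]
The discs are disjoint, so by \eqref{eq:close} the sum of these minima is at most $2\sqrt\beta/c_0$. This is at most $\e$ if we choose first $L$ large and then $\theta$ small.
\end{proof}

\subsection{Bending}
We now bend $E$ across its local direction. The result is a first variation that rotates $E$ without stretching it appreciably.

\begin{lem}\label{lem:bend}
There is an absolute constant $C_0\ge1$ such that for every $\delta>0$ there are $\theta_0,A_1>0$ with the following property. If $\|\zeta\|_{L^2(\C\setminus E)}\le\theta_0$, then there are a bounded set $B\subset\C\setminus E$ with $|B|\le A_1$ and a function $\mu$ with $|\mu|\le C_0\one_B$ such that
\[ \|\re S\mu\|_{L^2(E)}\le\delta,\qquad\|\im S\mu\|_{L^2(E)}\ge1/20. \]
\end{lem}

\begin{proof}
The implied constants in this proof are absolute. Let $\eta$ be small, and let $\omega=\mathcal{C}\one_E$. Then $\db\omega=\one_E$, $\partial\omega=\zeta$ and $\|D\omega\|_3\lesssim1$.

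For each density point $x$ of $E$, let $r(x)$ be the largest radius $r$ with $|E\cap D(x,r)|=\eta|D(x,r)|$. In larger concentric discs the density of $E$ is less than $\eta$. By the $5r$-covering lemma there are disjoint discs $D_j=D(x_j,2r_j)$, with $r_j=r(x_j)$, such that the discs $5D_j$ cover almost all of $E$. They satisfy
\[ \tfrac\eta4|D_j|\le|E\cap D_j|\le\eta|D_j|,\qquad 1\le\sum_j|E\cap5D_j|\le100\sum_j|E\cap\tfrac12D_j|. \]
In particular $\sum|D_j|\le4/\eta$.

Discard the discs on which the mean of $|D\omega|^3$ exceeds $\sqrt\eta$. Their total area is $\lesssim\eta^{-1/2}$, so they meet $E$ in a set of area $\lesssim\sqrt\eta$. If $\eta$ is small, we can keep finitely many of the remaining discs so that
\begin{equation}\label{eq:inner}
\sum_j|E\cap\tfrac12D_j|\ge1/200.
\end{equation}
By Morrey's inequality,
\begin{equation}\label{eq:morrey}
|\omega-\omega(x_j)|\lesssim\eta^{1/6}r_j\quad\text{on }D_j.
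\end{equation}

Take $\theta_0=\theta(\eta,\eta/4)$ from Lemma \ref{lem:direction}. That lemma provides unit vectors $\xi_j$ with
\begin{equation}\label{eq:xi}
\sum_j\int_{E\cap D_j}|\zeta+\bar\xi_j^{\,2}|^2\le\eta.
\end{equation}
Fix a real function $\chi\in C_c^\infty(D(0,2))$ equal to $1$ on $D(0,1)$, and set
\[ \varphi_j(z)=\chi\Big(\frac{z-x_j}{r_j}\Big)\re\big(\bar\xi_j(z-x_j)\big),\qquad v_j=i\xi_j\varphi_j,\qquad b_j=\db v_j. \]
Then $|b_j|\lesssim1$ and $|\nabla b_j|\lesssim1/r_j$. The derivative in the direction $\xi_j$ is $\partial_{\xi_j}=\xi_j\partial+\bar\xi_j\db$, so
\begin{equation}\label{eq:rotation}
\partial v_j+\bar\xi_j^{\,2}b_j=\bar\xi_j\,\partial_{\xi_j}v_j=i\,\partial_{\xi_j}\varphi_j.
\end{equation}

Consider the compactly supported function
\[ F=\sum_j\big(v_j-b_j\,(\omega-\omega(x_j))\big). \]
By \eqref{eq:morrey},
\[ \db F=\sum_jb_j\one_{\C\setminus E}+e_1,\qquad\partial F=\sum_j(\partial v_j-b_j\zeta)+e_2, \]
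where $|e_1|+|e_2|\lesssim\eta^{1/6}$. Put $B=\bigcup D_j\setminus E$ and $\mu=\one_{\C\setminus E}\,\db F$. Then $|\mu|\le C_0\one_B$ and
\[ S\mu=\partial F-S(\one_Ee_1). \]
Let $\psi=\sum\partial_{\xi_j}\varphi_j$. Since $S$ is an isometry and $|E|=1$, equations \eqref{eq:xi} and \eqref{eq:rotation} give
\[ \|S\mu-i\psi\|_{L^2(E)}\lesssim\eta^{1/6}. \]
The function $\psi$ is real and equals $1$ on each $\frac12D_j$. By \eqref{eq:inner}, $\|\psi\|_{L^2(E)}\ge200^{-1/2}>1/20$. The lemma follows on choosing $\eta$ small and $A_1=4/\eta$.
\end{proof}

\subsection{Expanding sets and measures}
The two possible behaviours of $\zeta$ lead to the same conclusion.

\begin{prop}\label{prop:set}
There are $\kappa_0\in(0,1)$ and $A_0>1$, depending only on $p,q$, with the following property. For every bounded measurable $E\subset\C$ with $|E|>0$, there are a bounded set $B\subset\C\setminus E$ with $|B|\le A_0|E|$ and a $B$-admissible map $g$ such that
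\[ \int_EJ_g^{-s}\le(1-\kappa_0)|E|\qquad\text{for all }s\in[p-1,q-1]. \]
\end{prop}

\begin{proof}
By scaling, assume $|E|=1$. For $h\in\C$ put
\[ Q(h)=(2s+1)(\re h)^2-(\im h)^2. \]
We have
\begin{equation}\label{eq:taylor}
\big|\,|1+h|^{-2s}-1+2s\re h-sQ(h)\big|\lesssim|h|^3\big(1+|1+h|^{-2s}\big).
\end{equation}
For $|h|\le1/2$ this is Taylor's formula, and for $|h|>1/2$ it holds term by term.

Suppose that $|\mu|\le C_0\one_B$, where $B\subset\C\setminus E$ is bounded and $|B|\le A$. For $0<t\le t_0/C_0$, let $g$ be the principal solution with coefficient $t\mu$. Put $h=\partial g-1=S(\db g)$, so that $J_g=|1+h|^2$ on $E$. By Lemma \ref{lem:principal}, with constants that also depend on $A$,
\[ \|h\|_2+\|h\|_6\lesssim t,\qquad\|h-tS\mu\|_2=\|t\mu h\|_2\lesssim t^2,\qquad\int_EJ_g^{-2s}\lesssim1. \]
The symmetry of $S$ gives $\int_Eh=\int_B\zeta\,\db g$. Integrating \eqref{eq:taylor} over $E$, we obtain
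\begin{equation}\label{eq:variation}
\int_EJ_g^{-s}\le1-2s\re\int_B\zeta\,\db g+st^2\int_EQ(S\mu)+C_At^3,
\end{equation}
where $C_A$ depends only on $A,p,q$.

Choose $\delta>0$ with $2q\delta^2\le1/800$, and take $\theta_0,A_1$ from Lemma \ref{lem:bend}. A number $\theta\in(0,\theta_0]$ will be fixed in the first case below.

\medskip

\emph{Case 1.} Suppose that $\|\zeta\|_{L^2(\C\setminus E)}\le\theta$. Take $\mu$ and $B$ from Lemma \ref{lem:bend}. Then $\int_EQ(S\mu)\le-1/800$, and $|\int_B\zeta\,\db g|\le\theta\|\db g\|_2$. Thus \eqref{eq:variation} gives
\[ \int_EJ_g^{-s}\le1+C\theta t-\frac{p-1}{800}\,t^2+Ct^3, \]
where $C$ depends only on $p,q$. Fix $t$ so small that $Ct\le(p-1)/3200$. Then fix $\theta$ so small that $C\theta\le(p-1)t/3200$. The right side is now at most $1-(p-1)t^2/1600$.

\medskip

\emph{Case 2.} Suppose that $\|\zeta\|_{L^2(\C\setminus E)}>\theta$. For $\theta'>0$ let
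\[ B=\{z\notin E:|\zeta(z)|>\theta'\}. \]
This set is bounded, and $|B|\le(\theta')^{-2}$. Since $\|\zeta\|_{3/2}\lesssim1$, we can choose $\theta'$, depending only on $\theta$, so that $\int_B|\zeta|^2\ge\theta^2/2$. Since $\|\zeta\|_3\lesssim1$, the Cauchy--Schwarz inequality then gives $\int_B|\zeta|\ge c\theta^4$ for an absolute constant $c>0$.

Take $\mu=\one_B\bar\zeta/|\zeta|$. As $\db g=t\mu(1+h)$, inequality \eqref{eq:variation} gives
\[ \int_EJ_g^{-s}\le1-2(p-1)c\theta^4t+C't^2, \]
where $C'$ depends only on $p,q$. A new, sufficiently small choice of $t$ completes the proof.
\end{proof}

Partial balayage lets us replace area on $E$ by an arbitrary density. No upper bound on that density enters the constants.

\begin{prop}\label{prop:measure}
There are $\kappa\in(0,1)$ and $A>1$, depending only on $p,q$, with the following property. Let $N\subset\C$ be a bounded measurable set with $|N|\le a$, and let $v\in L^2(\C)$ be nonnegative and vanish outside $N$. Then there are a bounded set $B\subset\C\setminus N$ with $|B|\le Aa$ and a $B$-admissible map $g$ such that
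\[ \int vJ_g^{-s}\le(1-\kappa)\int v\qquad\text{for all }s\in[p-1,q-1]. \]
\end{prop}

\begin{proof}
We may assume that $M=\int v>0$. Let $\lambda=\kappa_0M/(2a)$, let $\Omega$ be the set of Lemma \ref{lem:balayage}, and put $E=\Omega\cup N$. Then
\[ \lambda|E|\le M+\lambda a=(1+\kappa_0/2)M, \]
so $|E|\le(1+2/\kappa_0)a$. Apply Proposition \ref{prop:set} to $E$.

The resulting map $g$ is conformal on the open set $\Omega$. There $J_g^{-s}=|g'|^{-2s}$ is smooth and subharmonic, and it lies in $L^2(\Omega)$ by Lemma \ref{lem:principal}. Outside $\Omega$ we have $v\le\lambda\one_N$. Lemma \ref{lem:balayage} therefore gives
\[ \int vJ_g^{-s}\le\lambda\int_EJ_g^{-s}\le(1-\kappa_0)(1+\kappa_0/2)M\le(1-\kappa_0/2)M. \]
Take $\kappa=\kappa_0/2$ and $A=A_0(1+2/\kappa_0)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In Section \ref{sec:gain} we apply Proposition \ref{prop:measure} to the superlevel sets of a density, starting with the highest. This raises the exponent of integrability by a fixed factor. Finitely many repetitions give Theorem \ref{thm:main} in Section \ref{sec:sphere}. Theorems \ref{thm:holder} and \ref{thm:regular} are deduced in Section \ref{sec:param}.

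\subsection{A gain of integrability}\label{sec:gain}

\begin{prop}\label{prop:gain}
There is $\gamma=\gamma(p,q)>0$ with the following property. Suppose that $p\le r<r'\le q$ and $r'\le(1+\gamma)r$. For every nonnegative $w\in L^r(\C)$ there is a $2$-quasiconformal map $f\colon\C\to\C$ with
\[ \sup_z|f(z)-z|\lesssim1,\qquad\|f_*w\|_{r'}\lesssim\|w\|_r. \]
\end{prop}

\begin{proof}
By homogeneity it suffices to assume $\|w\|_r\le1$ and to prove that $\|f_*w\|_{r'}\lesssim1$. Suppose first that $w$ is bounded and has bounded support. Let $\Lambda>1$ be a constant, to be fixed below in terms of $p,q$, and put
\[ N_k=\{w>\Lambda^{k/r}\},\qquad k=0,1,2,\dots. \]
Then $|N_k|\le\Lambda^{-k}$, and $N_n$ is empty for some $n$.

By descending induction on $k=n,\dots,0$ we construct bounded sets $U_k$ with $|U_k|\le\Lambda^{-k}$ and $U_k$-admissible maps $f_k$. We keep track of
\[ m_k=\int_{N_k}w^{r'}J_{f_k}^{1-r'}. \]
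Start with $U_n=\emptyset$ and $f_n=\mathrm{id}$, so that $m_n=0$.

Suppose that $U_k$ and $f_k$ are given, with $k\ge1$. Set
\[ N=f_k(N_k\cup U_k),\qquad v=\big((f_k)_*w\big)^{r'}\one_{f_k(N_k)}. \]
Then $\int v=m_k$. By Lemma \ref{lem:principal}(3), $v\in L^2$ and $|N|\lesssim\Lambda^{-k}$. Let $B$ and $g$ be given by Proposition \ref{prop:measure}, and define
\[ f_{k-1}=g\circ f_k,\qquad U_{k-1}=U_k\cup f_k^{-1}(B). \]
The coefficient of $g$ vanishes on $f_k(U_k)$, and that of $f_k$ vanishes outside $U_k$. So at almost every point at most one of the two factors has nonzero coefficient, and $f_{k-1}$ is $U_{k-1}$-admissible. This is why the distortion does not accumulate.

Lemma \ref{lem:principal}(3), applied to $f_k^{-1}$, shows that $|U_{k-1}|\le C_1\Lambda^{-k}$, where $C_1>1$ depends on $p,q$ but not on $\Lambda$. We fix $\Lambda=C_1$, which closes the induction. We also define $\gamma$ by $\Lambda^\gamma=1+\kappa$.

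Proposition \ref{prop:measure} with $s=r'-1$ gives
\[ \int_{N_k}w^{r'}J_{f_{k-1}}^{1-r'}=\int vJ_g^{1-r'}\le(1-\kappa)m_k. \]
On $N_{k-1}\setminus N_k$ we have $w\le\Lambda^{k/r}$. Hence Lemma \ref{lem:principal}(3) gives
\[ \int_{N_{k-1}\setminus N_k}w^{r'}J_{f_{k-1}}^{1-r'}\lesssim\Lambda^{kr'/r}\Lambda^{1-k}\lesssim(1+\kappa)^k. \]
Thus $m_{k-1}\le(1-\kappa)m_k+C(1+\kappa)^k$, and
\[ m_0\le C\sum_{k\ge1}(1-\kappa)^{k-1}(1+\kappa)^k\lesssim1. \]

Let $f=f_0$. Since $|U_0|\le1$, parts (2) and (3) of Lemma \ref{lem:principal} give $|f(z)-z|\lesssim1$ and
\[ \int_{\{w\le1\}}w^{r'}J_f^{1-r'}\le2^q\int w^r+\int_{\{J_f<1/2\}}J_f^{1-r'}\lesssim1. \]
This proves the proposition when $w$ is bounded and has bounded support.

In general, apply this case to $w_j=\min\{w,j\}\one_{D(0,j)}$, and call the resulting maps $f^{(j)}$. They are $2$-quasiconformal and uniformly close to the identity. So a subsequence converges locally uniformly to a $2$-quasiconformal map $f$ with $|f(z)-z|\lesssim1$. The Jacobians are bounded in $L^2_{\mathrm{loc}}$ by Lemma \ref{lem:principal}(3), and they converge weakly to $J_f$. Since $x\mapsto x^{1-r'}$ is convex, for each $i$ we have
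\[ \int w_i^{r'}J_f^{1-r'}\le\liminf_j\int w_i^{r'}J_{f^{(j)}}^{1-r'}\lesssim1. \]
Let $i\to\infty$.
\end{proof}

\subsection{Densities on the sphere}\label{sec:sphere}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:gain} repeatedly, each time to the image density, and compose the maps. The exponent passes from $p$ to $q$ in a number of steps that depends only on $p,q$. Hence every nonnegative $w_1\in L^p(\C)$ admits a $K(p,q)$-quasiconformal map $f_1$ of $\C$ with
\begin{equation}\label{eq:plane}
\sup_z|f_1(z)-z|\lesssim1,\qquad\int_\C w_1^qJ_{f_1}^{1-q}\lesssim\|w_1\|_{L^p(\C)}^q.
\end{equation}

Identify $\Sp$ with $\C\cup\{\infty\}$, so that $d\sigma$ is $4(1+|z|^2)^{-2}$ times planar area. In this proof, $J$ denotes the planar Jacobian, and the spherical Jacobian is
\[ J^\sigma_f(z)=J_f(z)\,\frac{(1+|z|^2)^2}{(1+|f(z)|^2)^2}. \]
Let $w\in L^p(\Sp)$. Put $\beta=(p-1)/(p+1)$, and consider the $(1/\beta)$-quasiconformal map
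\[ f_2(z)=z\,\max\{1,|z|\}^{\beta-1}. \]
It satisfies $J_{f_2}\simeq(1+|z|)^{2\beta-2}$ and $J^\sigma_{f_2}\simeq(1+|z|)^{2-2\beta}$. Let $w_1=(w/J^\sigma_{f_2})\circ f_2^{-1}$ be the spherical image of $w$. Since $(2-2\beta)(p+1)=4$,
\[ \int_\C w_1^p=\int_\C w^p\,(J^\sigma_{f_2})^{-p}J_{f_2}\simeq\int_{\Sp}w^p\,d\sigma. \]
So $w_1$ belongs to $L^p$ with respect to planar area. Choose $f_1$ as in \eqref{eq:plane}. The bound on $|f_1(z)-z|$ implies $J^\sigma_{f_1}\simeq J_{f_1}$, and therefore
\[ \int_{\Sp}w_1^q\,(J^\sigma_{f_1})^{1-q}\,d\sigma\lesssim\|w\|_{L^p(\Sp)}^q. \]
The map $f=f_1\circ f_2$ has the required properties.
\end{proof}

\subsection{Parametrizations}\label{sec:param}

From now on the implied constants may depend on the space and on the maps under consideration, but not on the points or the scales.

\begin{proof}[Proof of Theorem \ref{thm:holder}]
The sphere is covered by $O(r^{-2})$ discs of radius $r$. If an $\a$-H\"older map sends $\Sp$ onto $X$, then $X$ is covered by $O(r^{-2})$ sets of diameter $O(r^\a)$. Hence $D\le2/\a$, which proves the second assertion.

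For the first, let $\a<2/D$. Choose $D<s_1<s_2$ and $q<\infty$ with $2(1-1/q)/s_2\ge\a$. Normalize $\diam X=1$, and let $\phi_0\colon\Sp\to X$ be quasisymmetric. It is $(1/b)$-H\"older for some $b>0$.

For $k\ge0$, let $\mathcal{N}_k$ be a maximal $2^{-k}$-separated subset of $X$. It has $\lesssim2^{ks_1}$ points. For $x\in\mathcal{N}_k$ put $A_{x,k}=\phi_0^{-1}(B(x,2^{-k}))$. H\"older continuity gives $\sigma(A_{x,k})\gtrsim2^{-2bk}$. Define
\[ w=\sum_{k\ge0}\sum_{x\in\mathcal{N}_k}2^{-ks_2}\,\frac{\one_{A_{x,k}}}{\sigma(A_{x,k})}. \]
By the triangle inequality,
\[ \|w\|_p\lesssim\sum_{k\ge0}2^{k(s_1-s_2+2b(1-1/p))}, \]
which is finite for some $p\in(1,q)$.

Let $\nu$ be the image of $w\,d\sigma$ under $\phi_0$. A ball of radius $r\le1$ in $X$ contains one of the balls $B(x,2^{-k})$ with $x\in\mathcal{N}_k$ and $2^{-k}\ge r/4$. Therefore
\begin{equation}\label{eq:lower}
\nu(B(y,r))\gtrsim r^{s_2}\qquad\text{for }y\in X,\ 0<r\le1.
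\end{equation}

Take $f$ from Theorem \ref{thm:main} and set $\phi=\phi_0\circ f^{-1}$. This map is quasisymmetric, and $\nu$ is the image of $f_*w\,d\sigma$ under $\phi$. By \eqref{eq:ball}, \eqref{eq:lower} and H\"older's inequality,
\[ d(\phi(x),\phi(y))^{s_2}\lesssim\int_{D(x,|x-y|)}f_*w\,d\sigma\lesssim\|f_*w\|_q\,|x-y|^{2(1-1/q)}. \]
Thus $\phi$ is $\a$-H\"older.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $\phi_0$ be given by Theorem \ref{thm:BK}, and let $w\in L^p(\Sp)$ be the density of $\mathcal{H}^2\circ\phi_0$. We may assume $1<p<q/2$. Theorem \ref{thm:main} gives a quasiconformal map $f$ with $f_*w\in L^{q/2}(\Sp)$. Put $\phi=\phi_0\circ f^{-1}$. By \eqref{eq:ball} and $2$-regularity,
\[ d(\phi(x),\phi(y))^2\lesssim\mathcal{H}^2\big(\phi(D(x,|x-y|))\big)=\int_{D(x,|x-y|)}f_*w\,d\sigma. \]
The right side is $\lesssim|x-y|^2\mathcal{M}(f_*w)(x)$, where $\mathcal{M}$ is the Hardy--Littlewood maximal operator. Since $q/2>1$, we may take for $G$ a multiple of $\mathcal{M}(f_*w)^{1/2}$. By H\"older's inequality the right side is also $\lesssim|x-y|^{2-4/q}$.
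\end{proof}

\section{Applications and an example}\label{sec:examples}

\subsection{Frostman measures}
Together with Frostman's lemma, the following corollary contains the planar case of Bishop's theorem \cite{Bi1}. It applies to a prescribed measure and controls that measure at every point and scale.

\begin{cor}\label{cor:frostman}
Let $\nu$ be a Borel measure on $\Sp$ with $\nu(D(x,r))\lesssim r^a$ for some $a>0$. For every $\beta<2$ there is a quasiconformal map $f$ of $\Sp$ such that $\nu(f^{-1}(D(y,r)))\lesssim r^\beta$ for all $y\in\Sp$ and $r>0$.
\end{cor}

\begin{proof}
Choose $\e>0$ and $1<q<\infty$ with $(2-2/q)/(1+\e/a)\ge\beta$, and put
\[ w(x)=\sum_{k\ge0}2^{-k\e}\,\frac{\nu(D(x,2^{-k}))}{\sigma(D(x,2^{-k}))}. \]
The $k$-th term has $L^1$ norm $\lesssim2^{-k\e}$ and supremum $\lesssim2^{-k\e}4^k$. So $w\in L^p$ for some $p\in(1,q)$. Take $f$ from Theorem \ref{thm:main}.

It suffices to consider small $r$. Let $A=f^{-1}(D(y,r))$ and $A'=f^{-1}(D(y,2r))$, and let $\rho$ be the distance from $A$ to the complement of $A'$. Quasisymmetry gives $\diam A\lesssim\rho$, so $\nu(A)\lesssim\rho^a$. Integrate over $A'$ a term of $w$ with $2^{-k}\le\rho$ and $2^{-k}\simeq\rho$. This gives
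\[ \nu(A)^{1+\e/a}\lesssim\rho^\e\nu(A)\lesssim\int_{A'}w\,d\sigma=\int_{D(y,2r)}f_*w\,d\sigma\lesssim r^{2-2/q}.\qedhere \]
\end{proof}

\subsection{Sobolev maps}
Let $Y$ be a metric space. A continuous map $u\colon\Sp\to Y$ belongs to $W^{1,p}(\Sp,Y)$ if there is $G\in L^p$ such that, for every $1$-Lipschitz $\ell\colon Y\to\mathbb{R}$, the function $\ell\circ u$ is in $W^{1,p}$ and $|\nabla(\ell\circ u)|\le G$ almost everywhere. The next corollary is a two-dimensional substitute for parametrization by arc length.

\begin{cor}
Let $2<p<q<\infty$ and $u\in W^{1,p}(\Sp,Y)$. There is a $K$-quasiconformal map $f$ of $\Sp$, with $K=K(p,q)$, such that $u\circ f^{-1}\in W^{1,q}(\Sp,Y)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to $w=G^2$ with the exponents $p/2$ and $q/2$. Composition with $f^{-1}$ preserves $W^{1,2}$, and the chain rule gives
\[ |\nabla(\ell\circ u\circ f^{-1})|^2\le K\,f_*w\in L^{q/2}.\qedhere \]
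\end{proof}

\subsection{A snowflake surface}
Start with the surface of a cube. Divide each face into $25$ equal squares and erect a small cube on the middle one, so that the face is replaced by $29$ squares. Repeat this on every square. Meyer \cite{M1,M2} proved that the limit surface $X\subset\mathbb{R}^3$ is a quasisymmetric sphere. Its box-counting dimension is $\log29/\log5$. By Theorem \ref{thm:holder}, the supremum of the H\"older exponents of its quasisymmetric parametrizations is exactly
\[ \frac{2\log5}{\log29}=0.955\ldots, \]
and no map of $\Sp$ onto $X$, injective or not, has a larger exponent.

\end{document}
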